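\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ex}{\text{-}\mathrm{ex}}
\newcommand{\fex}{\text{-}\mathrm{fex}}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{defi}[prop]{\bf Definition}
\newtheorem{lem}[prop]{\bf Lemma}
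\newtheorem{cor}[prop]{\bf Corollary}
\newtheorem{theo}{\bf Theorem}

\begin{document}

\title[Exact and fully exact module categories]{Non-semisimple braided
categories whose exact module categories are fully exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative Deligne product of two exact module categories over a finite
braided tensor category need not be exact. Gainutdinov and Laugwitz asked for
non-semisimple categories over which it always is, and suggested that there
may be none in characteristic zero. We show that the product preserves
exactness if and only if all commutative exact algebras of the category are
separable. As an application we prove that, in characteristic zero, a Witt
class has a non-semisimple member with this property precisely when it has no
semisimple member. Combined with a theorem of Ostrik and Utiralova, this gives
an example over the complex numbers.
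\end{abstract}

\maketitle

\section*{Introduction}

Etingof and Ostrik \cite{EO} introduced exact module categories as the
substitute, over a finite tensor category $\cC$, for the semisimple module
categories over a fusion category. When $\cC$ is braided its module categories
can be multiplied, using the relative Deligne product $\boxtimes_\cC$. For a
braided fusion category in characteristic zero this product preserves
semisimplicity, and the resulting monoidal $2$-category is a basic tool of the
theory (see \cite{ENO2}).

In \cite{GL}, Gainutdinov and Laugwitz show that $\boxtimes_\cC$ does not
preserve exactness in general. They single out the smaller class of
\emph{fully exact} module categories, which is closed under the product. In
\cite[\S1.6(3)]{GL} they pose the problem of finding non-semisimple categories
$\cC$ for which the two classes agree. On the evidence of their examples, they
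suggest that in characteristic zero this might happen only when $\cC$ is
semisimple. In this paper we solve the problem. Theorem \ref{T:main} says that
the modules over an exact algebra form a fully exact module category if and
only if the left center of the algebra is separable. Theorem \ref{T:witt} says
that the suggested statement holds throughout a Witt class if and only if the
class contains a semisimple category. Ostrik and Utiralova \cite{OU} have found
a Witt class which does not, so the statement is false. Our example depends on
their theorem; the other results do not.

The proof adapts a classical fact about rings: the ideals of $B\otimes B'$,
with $B$ simple, are controlled by the center of $B$. The theorem of
Coulembier, Stroi\'nski and Tubbenhauer \cite{CST} turns exactness into a
condition on ideals, and we can then replace an algebra by its center. The same
argument compares the left and right centers of a simple algebra. This extends
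to exact algebras a result which Fr\"ohlich, Fuchs, Runkel and Schweigert
\cite{FFRS} proved for symmetric special Frobenius algebras. For fusion
categories the relation between module categories, commutative algebras and
Witt classes was worked out in \cite{DMNO,DNO}. The non-semisimple Witt
equivalence which we use is due to Shimizu and Yadav \cite{SY}.

\section{Preliminaries}\label{S:prel}

This section fixes notation and states the results that we quote.

Let $\kk$ be an algebraically closed field and let $\cC$ be a finite braided
tensor category over $\kk$ (see \cite{EGNO}). We treat $\cC$ as strict, with
unit $\one$ and braiding $c$. The same tensor category with the braiding
$c_{Y,X}^{-1}$ is denoted by $\cC^\rev$. Tensor functors are $\kk$-linear and
exact. We write $m$ for the product of an algebra and $l,r$ for left and right
actions. If $X$ and $Y$ are subobjects which can be multiplied, then $XY$ is
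the image of $X\otimes Y$ under the product or action.

\subsection{Exact algebras}
For an algebra $B$ in $\cC$, let $\cC_B$ be the category of right $B$-modules.
The algebra $B$ and the module category $\cC_B$ are called \emph{exact} if
$P\otimes X$ is projective in $\cC_B$ for every projective $P\in\cC$ and every
$X\in\cC_B$. All exact module categories arise in this way \cite{EO}. An
algebra is \emph{simple} if it has exactly two two-sided ideals, and
\emph{connected} if $\Hom_\cC(\one,B)=\kk$.

\begin{prop}[\cite{CST}]\label{P:CST}
For an algebra $B$ in a finite tensor category the following are equivalent:
$B$ is exact; $B$ has no non-zero nilpotent ideal; $B$ is a finite product of
simple algebras.
\end{prop}

In particular the indecomposable exact module categories are the $\cC_B$ with
$B$ simple. We also need some standard facts.

\begin{prop}[\cite{EO}, {\cite[Chapters 6 and 7]{EGNO}}]\label{P:EO}\
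\begin{enumerate}
\item In a finite tensor category the projective objects are injective and
form a tensor ideal.
\item If $B$ is an exact simple algebra in $\cC$, then the category
${}_B\cC_B$ of bimodules is a finite tensor category, and
$\FP({}_B\cC_B)=\FP(\cC)$.
\item Let $F:\cC\to\cE$ be a tensor functor between finite tensor categories.
The subquotients of the objects $F(U)$ form a finite tensor subcategory $\cD$,
and $F$ takes projective objects to projective objects of $\cD$. If
$\FP(\cD)=\FP(\cE)$ then $\cD=\cE$.
\end{enumerate}
\end{prop}

The tensor product $B\otimes B'$ of two algebras is an algebra with product
$(m\otimes m)(\Id\otimes c_{B',B}\otimes\Id)$. It represents the relative
Deligne product:
$\cC_B\boxtimes_\cC\cC_{B'}\simeq\cC_{B\otimes B'}$ (see \cite{DN,GL}).

\begin{defi}[\cite{GL}]
An exact module category $\cM$ is \emph{fully exact} if
$\cM\boxtimes_\cC\cN$ is exact for every exact module category $\cN$. We write
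$\cC\ex=\cC\fex$ when every exact module category is fully exact.
\end{defi}

Thus $\cC_B$ is fully exact when $B\otimes B'$ is exact for all exact $B'$.
Exchanging the order of the two factors amounts to replacing $\cC$ by
$\cC^\rev$. The condition $\cC\ex=\cC\fex$ is independent of this convention.

An algebra $A$ is \emph{separable} if there is a morphism
$e:\one\to A\otimes A$ such that $me$ is the unit of $A$ and
\begin{equation}\label{E:sep}
(m\otimes\Id)(\Id\otimes e)=(\Id\otimes m)(e\otimes\Id).
\end{equation}

\subsection{Local modules and Witt classes}
Let $A$ be a commutative algebra, i.e.\ $mc_{A,A}=m$. The braiding identifies
left and right $A$-modules. A left module $X$ is \emph{local} if
$l\,c_{X,A}c_{A,X}=l$. The local modules form a full subcategory $\cC_A^\loc$
of $\cC_A$, which is closed under subquotients and is braided. If $A\to A'$ is
a morphism of commutative algebras, then $A'$ is a commutative algebra in
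$\cC_A^\loc$ and
\begin{equation}\label{E:trans}
(\cC_A^\loc)_{A'}^\loc\simeq\cC_{A'}^\loc .
\end{equation}
We call $\cC$ \emph{completely anisotropic} if $\one$ is its only connected
commutative exact algebra.

Let $\cZ$ denote the Drinfeld center. The category $\cC$ is
\emph{non-degenerate} if its M\"uger center is trivial. Two non-degenerate
categories $\cC_1,\cC_2$ are \emph{Witt equivalent} if there is a braided
equivalence $\cC_1\boxtimes\cZ(\cA_1)\simeq\cC_2\boxtimes\cZ(\cA_2)$ for some
finite tensor categories $\cA_1,\cA_2$.

\begin{prop}[\cite{SY}]\label{P:SY}\
\begin{enumerate}
\item Let $\cC$ be non-degenerate and let $A$ be a connected commutative exact
algebra in $\cC$. Then $\cC_A$ is a finite tensor category, and $\cC_A^\loc$
is a non-degenerate finite braided tensor category which is Witt equivalent to
$\cC$. Moreover
$$\FP(\cC_A^\loc)=\frac{\FP(\cC)}{\FP(A)^2},\qquad
\cZ(\cC_A)\simeq\cC\boxtimes(\cC_A^\loc)^\rev .$$
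\item For a finite tensor category $\cA$, let $I_\cA$ be the image of $\one$
under the right adjoint of the forgetful functor $\cZ(\cA)\to\cA$. Then
$I_\cA$ is a connected commutative exact algebra, and
$\FP(I_\cA)^2=\FP(\cZ(\cA))$.
\end{enumerate}
\end{prop}

For non-degenerate $\cC$ it follows that $X\mapsto X\boxtimes I_\cA$ is a
braided equivalence
\begin{equation}\label{E:lagr}
\cC\simeq\big(\cC\boxtimes\cZ(\cA)\big)^\loc_{\one\boxtimes I_\cA},
\end{equation}
since this functor is fully faithful and both sides have the same
Frobenius--Perron dimension.

\begin{prop}[\cite{OU}]\label{P:OU}
Over $\CC$ there is a non-degenerate finite braided tensor category which is
not Witt equivalent to a semisimple one.
\end{prop}

\section{A criterion}\label{S:crit}

In this section we attach two commutative algebras to an exact algebra and
state how they govern its module category. The characteristic of $\kk$ is
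arbitrary.

Let $B$ be an algebra and $X$ a $B$-bimodule. We say that a morphism
$f:U\to X$ of $\cC$ is \emph{central} if
$$r(f\otimes\Id_B)=l(\Id_B\otimes f)\,c_{U,B}.$$
By naturality this means that $r-l\,c_{X,B}$ vanishes on $f\otimes\Id_B$. So
the central morphisms are those which factor through a certain subobject
$X^B$, namely the kernel of the morphism $X\to X\otimes B^*$ corresponding to
$r-l\,c_{X,B}$ by duality.

For $U\in\cC$ let $\alpha^+(U)$ be the bimodule $B\otimes U$ with left action
$m\otimes\Id$ and right action $(m\otimes\Id)(\Id\otimes c_{U,B})$. This
defines an exact monoidal functor $\alpha^+:\cC\to{}_B\cC_B$. The left module
morphism $B\otimes U\to X$ extending $f$ is a bimodule morphism exactly when
$f$ is central. Therefore
\begin{equation}\label{E:adj}
\Hom_{{}_B\cC_B}(\alpha^+(U),X)\cong\Hom_\cC(U,X^B).
\end{equation}
We denote by $\alpha^-$ the functor obtained in the same way from $\cC^\rev$.

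\begin{defi}
The \emph{left center} of $B$ is $Z^+(B)=B^B$, the largest subobject $Z$ such
that $m\,c_{Z,B}=m$ on $Z\otimes B$. The \emph{right center} $Z^-(B)$ is the
largest subobject $Z$ such that $m\,c_{B,Z}=m$ on $B\otimes Z$.
\end{defi}

These centers go back to \cite{VZ}. The hexagon axiom gives
\begin{equation}\label{E:prod}
Z^+(B)\,X^B\subset X^B .
\end{equation}
Hence $Z^+(B)$ is a commutative subalgebra of $B$. So is $Z^-(B)$, which is
the left center of $B$ in $\cC^\rev$.

\begin{theo}\label{T:main}
Let $B$ be an exact algebra in $\cC$ and put $Z^\pm=Z^\pm(B)$.
\begin{enumerate}
\item\label{I:exact} The algebras $Z^\pm$ are exact. They are connected if $B$
is simple.
\item\label{I:fex} The module category $\cC_B$ is fully exact if and only if
$Z^+$ is separable.
\item\label{I:inv} If $B$ is simple and $Z^+=Z^-=\one$, then $\cC_B$ is
invertible for $\boxtimes_\cC$.
\item\label{I:loc} If $B$ is simple, then $\cC_{Z^+}^\loc$ and
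$\cC_{Z^-}^\loc$ are equivalent abelian categories.
\end{enumerate}
\end{theo}

We postpone the proof to Section \ref{S:proof} and first draw some
consequences.

\begin{cor}\label{C:crit}\
\begin{enumerate}
\item We have $\cC\ex=\cC\fex$ if and only if every commutative exact algebra
in $\cC$ is separable.
\item If $\cC$ is completely anisotropic, then $\cC\ex=\cC\fex$ and every
indecomposable exact module category over $\cC$ is invertible.
\end{enumerate}
\end{cor}
\begin{proof}
A commutative algebra is its own left center. So by Theorem
\ref{T:main}\eqref{I:exact} the left centers of exact algebras are precisely
the commutative exact algebras, and the first statement follows from Theorem
\ref{T:main}\eqref{I:fex}.

Let $\cC$ be completely anisotropic. Both centers of a simple algebra are then
equal to $\one$, and Theorem \ref{T:main}\eqref{I:inv} applies. By Proposition
\ref{P:CST} the left center of any exact algebra is a product of copies of
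$\one$, which is separable.
\end{proof}

In characteristic $p$ the corollary gives examples at once. Let $\cC$ be the
category of representations of a finite group $G$ of order divisible by $p$.
The nilradical of a commutative algebra in $\cC$ is $G$-stable. So a
commutative exact algebra is spanned by orthogonal idempotents $e_i$, which are
permuted by $G$, and the invariant element $\sum e_i\otimes e_i$ shows that it
is separable. Thus $\cC\ex=\cC\fex$, as can also be seen from the
classification of module categories in \cite{EO}. This argument has no
counterpart in characteristic zero, to which we now turn.

\section{Witt classes}\label{S:witt}

In this section $\kk$ has characteristic zero. We determine the Witt classes
in which the equality $\cC\ex=\cC\fex$ forces semisimplicity.

\begin{lem}\label{L:ss}
Let $\cC$ be non-degenerate and let $A$ be a connected commutative exact
algebra in $\cC$. If $A$ is separable and $\cC_A^\loc$ is semisimple, then
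$\cC$ is semisimple.
\end{lem}
\begin{proof}
Let $P\in\cC$ be projective. The right action
$\alpha^+(P)\otimes A\to\alpha^+(P)$ is a morphism of $A$-bimodules, and
$(r\otimes\Id)(\Id\otimes e)$ is a bimodule section of it. So $\alpha^+(P)$ is
a summand of the free bimodule $A\otimes P\otimes A$, and is projective. By
Equation \eqref{E:adj} the functor $X\mapsto X^A$ is exact on bimodules.

Regard a left $A$-module $X$ as a bimodule with $r=l\,c_{A,X}^{-1}$. Then
$X^A$ is the largest subobject of $X$ on which $l\,c_{X,A}c_{A,X}=l$. By
\eqref{E:prod} it is a submodule, so it is a local module. Every morphism
$\one\to X$ is central, whence
$$\Hom_{\cC_A}(A,X)=\Hom_\cC(\one,X)=\Hom_\cC(\one,X^A)
=\Hom_{\cC_A^\loc}(A,X^A).$$
As $\cC_A^\loc$ is semisimple, the right side is exact in $X$. So the unit of
$\cC_A$ is projective and $\cC_A$ is a fusion category. In characteristic zero
its center is semisimple \cite[Theorem 2.15]{ENO}. By Proposition \ref{P:SY}
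this center contains $\cC$ as a tensor subcategory.
\end{proof}

\begin{lem}\label{L:cond}
If a non-degenerate category $\cC$ is Witt equivalent to a semisimple category
$\cS$, then $\cC_A^\loc$ is semisimple for some connected commutative exact
algebra $A$ in $\cC$.
\end{lem}
\begin{proof}
Write $\cK=\cC\boxtimes\cZ(\cA_1)\simeq\cS\boxtimes\cZ(\cA_2)$. By
\eqref{E:lagr} there are commutative algebras $L_1,L_2$ in $\cK$ and braided
equivalences $\cK_{L_1}^\loc\simeq\cC$ and $\cK_{L_2}^\loc\simeq\cS$.

The algebra $L_1\otimes L_2$ need not be exact, so we pass to its quotient $B$
by a maximal ideal. This is simple, and hence exact by Proposition
\ref{P:CST}. In $L_1\otimes L_2$ we have $mc=m$ on each of
$L_1\otimes L_1$, $L_2\otimes L_1$ and $L_2\otimes L_2$. By the hexagon axioms
$L_2$ lies in the left center and $L_1$ in the right center. We obtain algebra
morphisms
$$L_2\to Z^+(B),\qquad L_1\to Z^-(B).$$

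Thus $Z^-(B)$ is a commutative algebra $A$ in $\cC$, and $Z^+(B)$ is a
commutative algebra $A'$ in $\cS$. These have the same ideals, and the same
morphisms from the unit, as they have in $\cK$. So they are connected and exact
by Theorem \ref{T:main}\eqref{I:exact} and Proposition \ref{P:CST}. Now
\eqref{E:trans} and Theorem \ref{T:main}\eqref{I:loc} give equivalences of
abelian categories
$$\cC_A^\loc\simeq\cK_{Z^-(B)}^\loc\simeq\cK_{Z^+(B)}^\loc\simeq\cS_{A'}^\loc .$$
The unit of $\cS$ is projective and $A'$ is exact, so $\cS_{A'}$ is
semisimple. Its subcategory $\cS_{A'}^\loc$ is then semisimple too.
\end{proof}

\begin{theo}\label{T:witt}
Let $W$ be a Witt class of non-degenerate finite braided tensor categories in
characteristic zero.
\begin{enumerate}
\item There is a category $\cC\in W$ such that $\cC\ex=\cC\fex$ and every
indecomposable exact module category over $\cC$ is invertible.
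\item The class $W$ contains a non-semisimple category $\cC$ with
$\cC\ex=\cC\fex$ if and only if it contains no semisimple category.
\end{enumerate}
In particular, over $\CC$ there is a non-semisimple finite braided tensor
category whose exact module categories are all fully exact.
\end{theo}
\begin{proof}
Start with any $\cC\in W$. If $\cC$ has a connected commutative exact algebra
$A\neq\one$, replace $\cC$ by $\cC_A^\loc$. By Proposition \ref{P:SY} we stay
in $W$. Since $A$ has length at least two we have $\FP(A)\geq2$, so the
Frobenius--Perron dimension is divided by at least four. This dimension is
never less than one. Hence the process stops at a completely anisotropic
category, and Corollary \ref{C:crit} gives the first statement.

If $W$ has no semisimple member, the category just obtained is not semisimple.
Conversely, suppose that $W$ has a semisimple member and that $\cC\in W$
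satisfies $\cC\ex=\cC\fex$. The algebra $A$ of Lemma \ref{L:cond} is separable
by Corollary \ref{C:crit}, so $\cC$ is semisimple by Lemma \ref{L:ss}. This
proves the second statement. The last one follows from Proposition \ref{P:OU}.
\end{proof}

For instance, no non-semisimple Drinfeld center in characteristic zero
satisfies $\cC\ex=\cC\fex$.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

The proof has three steps. We describe the subquotients of the bimodules
$\alpha^+(U)$, we deduce that the ideals of $B\otimes B'$ come from the left
center of $B$, and we treat commutative algebras directly. Throughout, $B$ is
exact and $Z=Z^+(B)$.

\begin{lem}\label{L:cent}
For every $U\in\cC$ we have $\alpha^+(U)^B=Z\otimes U$.
\end{lem}
\begin{proof}
Put $\delta=m-m\,c_{B,B}$ and
$\hat\delta=(\delta\otimes\Id)(\Id\otimes\coev_B):B\to B\otimes B^*$, so that
$Z=\ker\hat\delta$. For $X=\alpha^+(U)$ the hexagon axiom gives
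$$r-l\,c_{X,B}=(\delta\otimes\Id_U)(\Id_B\otimes c_{U,B}).$$
By naturality of the braiding,
$$(c_{U,B}\otimes\Id)(\Id_U\otimes\coev_B)
=(\Id_B\otimes c_{U,B^*}^{-1})(\coev_B\otimes\Id_U).$$
So $X^B$ is the kernel of
$(\Id_B\otimes c_{U,B^*}^{-1})(\hat\delta\otimes\Id_U)$. The tensor product is
exact, so this kernel is $Z\otimes U$.
\end{proof}

When $B$ is simple, let $\cD^\pm\subset{}_B\cC_B$ be the tensor subcategory of
subquotients of the bimodules $\alpha^\pm(U)$.

\begin{lem}\label{L:image}
Let $B$ be simple. Then $X=BX^B$ for every $X\in\cD^+$, and $X\mapsto X^B$ is
an equivalence from $\cD^+$ to the category of left $Z$-modules in $\cC$.
\end{lem}
\begin{proof}
Choose an epimorphism $P\to\one$ with $P$ projective, and let
$J\subset\alpha^+(U)$ be a sub-bimodule. By Proposition \ref{P:EO} the object
$J\otimes_B\alpha^+(P)$ is projective, hence injective, in $\cD^+$. It embeds
in $\alpha^+(U\otimes P)$, so it is a summand of this bimodule. It also maps
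onto $J\otimes_BB=J$. Hence $J$ is a quotient of $\alpha^+(U\otimes P)$. It
follows that every $X\in\cD^+$ is a quotient of some $\alpha^+(U')$, and
Equation \eqref{E:adj} gives $X=BX^B$.

The functor $X\mapsto X^B$ is right adjoint to $\alpha^+:\cC\to\cD^+$. It is
exact because $\alpha^+$ takes projective objects to projective objects of
$\cD^+$, and we have just seen that it kills no non-zero object. By Beck's
theorem it is monadic. By Lemma \ref{L:cent} the monad is $Z\otimes-$, with
multiplication induced by $m$.
\end{proof}

\begin{lem}\label{L:ideal}
Let $B'$ be any algebra in $\cC$.
\begin{enumerate}
\item Every ideal $J$ of $B\otimes B'$ satisfies
$J=B\,\big(J\cap(Z\otimes B')\big)$.
\item The algebra $B\otimes B'$ is exact if and only if $Z\otimes B'$ is
exact.
\end{enumerate}
\end{lem}
\begin{proof}
A decomposition of $B$ into simple factors decomposes $Z$, both tensor
products and all their ideals. So we may assume that $B$ is simple.

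As a $B$-bimodule, $R=B\otimes B'$ is $\alpha^+(B')$. Hence $R^B$ is the
subalgebra $Z\otimes B'$. An ideal $J$ of $R$ is an object of $\cD^+$ with
$J^B=J\cap R^B$, so the first statement follows from Lemma \ref{L:image}.

In particular, a non-zero nilpotent ideal of $R$ meets $R^B$ in a non-zero
nilpotent ideal of $R^B$. Conversely let $J_0$ be a non-zero nilpotent ideal of
$R^B$. Any subobject $Y$ of $R^B$ satisfies $YB=BY$. Applying this to $J_0$
and to $B'$, we see that $BJ_0$ is stable under multiplication by $B$ and $B'$
on both sides, and that $(BJ_0)^k=BJ_0^k$. So $BJ_0$ is a non-zero nilpotent
ideal of $R$. The second statement now follows from Proposition \ref{P:CST}.
\end{proof}

\begin{lem}\label{L:sep}
Let $A$ be a commutative algebra in $\cC$.
\begin{enumerate}
\item If $A\otimes A$ is exact, then $A$ is separable.
\item If $A$ is separable and $B'$ is exact, then $A\otimes B'$ is exact.
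\end{enumerate}
\end{lem}
\begin{proof}
Since $A$ is commutative, $m:A\otimes A\to A$ is an epimorphism of $\cC$ and a
morphism of algebras. Suppose that $A\otimes A$ is exact. Then it is a product
of simple algebras, and $\ker m$ is the product of some of the factors. Let
$e:\one\to A\otimes A$ be the unit of the product of the remaining factors.
Then $me$ is the unit of $A$, left and right multiplication by $e$ agree, and
both vanish on $\ker m$. Let $i_1,i_2:A\to A\otimes A$ be the two inclusions.
As $i_1-i_2$ factors through $\ker m$, we get
$$i_1\cdot e=i_2\cdot e=e\cdot i_2,$$
where the dot is the product of $A\otimes A$. The outer terms are the two
sides of Equation \eqref{E:sep}.

For the second statement put $R=A\otimes B'$, and let
$\bar e:\one\to R\otimes_{B'}R$ be induced by $e$. By \eqref{E:sep} the left
and right actions of $A$ on $\bar e$ agree. The same holds for $B'$. Indeed,
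moving $B'$ from the left of $\bar e$ to its right applies
$c_{B',A\otimes A}$, and $c_{B',A\otimes A}(\Id\otimes e)=e\otimes\Id$. Since
$R=AB'$, the morphism $\bar e$ defines an $R$-bimodule section of the product
$R\otimes_{B'}R\to R$. So every right $R$-module $Y$ is a summand of
$Y\otimes_{B'}R$.

Take $Y=P\otimes X$ with $P\in\cC$ projective and $X\in\cC_R$. Then $Y$ is
projective over $B'$, because $B'$ is exact. Induction from $B'$ to $R$ is left
adjoint to an exact functor, so $Y\otimes_{B'}R$ is projective over $R$.
Therefore so is $Y$.
\end{proof}

\medskip
\noindent{\em Proof of Theorem \ref{T:main}.}
Lemma \ref{L:ideal} with $B'=\one$ shows that $Z$ is exact. If $B$ is simple,
then $\Hom_\cC(\one,Z)=\End_{{}_B\cC_B}(B)=\kk$ by Equation \eqref{E:adj}. The
same argument in $\cC^\rev$ applies to $Z^-$. This proves \eqref{I:exact}.

If $\cC_B$ is fully exact then $B\otimes Z$ is exact. So $Z\otimes Z$ is exact
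by Lemma \ref{L:ideal}, and $Z$ is separable by Lemma \ref{L:sep}. Conversely,
let $Z$ be separable and $B'$ exact. Then $Z\otimes B'$ is exact by Lemma
\ref{L:sep}, and $B\otimes B'$ is exact by Lemma \ref{L:ideal}. This proves
\eqref{I:fex}.

From now on $B$ is simple. If $Z=\one$, then $\alpha^+:\cC\to\cD^+$ is an
equivalence by Lemma \ref{L:image}, and $\cD^+={}_B\cC_B$ by Proposition
\ref{P:EO}. If also $Z^-=\one$, then $\alpha^-$ is an equivalence onto
${}_B\cC_B$ for the same reason. These two conditions say that $B$ is an
Azumaya algebra \cite{VZ}, and the module category of an exact Azumaya algebra
is invertible \cite[Section 3]{DN}. This proves \eqref{I:inv}.

For \eqref{I:loc} we need an intrinsic description of $\cD^-$.

\begin{lem}\label{L:double}
A $B$-bimodule $X$ lies in $\cD^-$ if and only if
\begin{equation}\label{E:Zc}
l=r\,c_{Z,X}\quad\text{on } Z\otimes X .
\end{equation}
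\end{lem}
\begin{proof}
Condition \eqref{E:Zc} holds for $\alpha^-(U)$, by the definition of $Z$, and
it passes to subquotients. So it holds on $\cD^-$.

For the converse we regard bimodules as left modules over
$T=B\otimes B^\op$, where $B^\op$ acts by $r\,c_{B,X}$ (see the Appendix). Let
$J\subset T$ be the annihilator of the module $B$. By Lemma \ref{L:ideal} the
ideal $J$ is generated by $J\cap(Z\otimes B^\op)$. The algebra $B^\op$ is
simple and its right center is $Z$. So the mirror image of Lemma
\ref{L:ideal}, applied to $Z\otimes B^\op$, shows that $J$ is generated by
$J_0=J\cap(Z\otimes Z)$.

If $X$ satisfies \eqref{E:Zc}, then $Z\otimes Z$ acts on $X$ through the
product $m:Z\otimes Z\to Z$. Taking $X=B$ and acting on the unit, we find
$m(J_0)=0$. Hence $J_0$, and with it $J$, annihilates every $X$ satisfying
\eqref{E:Zc}. Such an $X$ is a quotient of the module $(T/J)\otimes X$. The
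action on $B$ embeds the left $T$-module $T/J$ in $B\otimes B^*$. So $X$ is a
subquotient of $B\otimes B^*\otimes X=\alpha^-(B^*\otimes X)$.
\end{proof}

Let $X\in\cD^+$ and put $Y=X^B$. We have $r=l\,c_{Y,Z}$ on $Y\otimes Z$. So
the restriction of \eqref{E:Zc} to $Z\otimes Y$ reads $l=l\,c_{Y,Z}c_{Z,Y}$,
which says that the $Z$-module $Y$ is local. If \eqref{E:Zc} holds on
$Z\otimes Y$ then it holds on $Z\otimes BY$, because $m\,c_{Z,B}=m$. As $X=BY$,
Lemma \ref{L:double} shows that $X$ lies in $\cD^-$ if and only if $X^B$ is
local. Thus the equivalence of Lemma \ref{L:image} restricts to
$$\cD^+\cap\cD^-\simeq\cC_{Z^+}^\loc .$$
Replacing $\cC$ by $\cC^\rev$ exchanges $\cD^+$ with $\cD^-$ and $Z^+$ with
$Z^-$, and does not change which modules are local. So
$\cD^+\cap\cD^-\simeq\cC_{Z^-}^\loc$ as well. This proves \eqref{I:loc} and
the theorem. \hfill\qed

\section*{Appendix}

In a braided category each construction with algebras comes in two versions,
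and Lemma \ref{L:double} depends on matching them correctly. We record the
conventions here.

\subsection*{Mirror images}
Give the underlying category of $\cC$ the opposite tensor product
$X\otimes^\op Y=Y\otimes X$ and the braiding $c_{Y,X}$. Algebras and their
ideals are unchanged, the algebra $B\otimes^\op B'$ is $B'\otimes B$, and the
left center of $B$ becomes $Z^-(B)$. Lemma \ref{L:ideal} in this category says
that, for $B$ exact and $B'$ arbitrary, every ideal of $B'\otimes B$ is
generated by its intersection with $B'\otimes Z^-(B)$.

\subsection*{The opposite algebra}
Let $B^\op$ be the object $B$ with product $m\,c_{B,B}$. It has the same ideals
as $B$. A subobject $Y$ lies in $Z^-(B^\op)$ when
$m\,c_{Y,B}\,c_{B,Y}=m\,c_{B,Y}$, that is, when $m\,c_{Y,B}=m$. Hence
$Z^-(B^\op)=Z^+(B)$.

Given $l:B\otimes X\to X$ and $r:X\otimes B\to X$, put $l'=r\,c_{B,X}$.
Naturality and the hexagon axioms give
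\begin{align*}
l'(\Id\otimes l')&=r(r\otimes\Id)(\Id\otimes c_{B,B})\,c_{B\otimes B,X},\\
l'(\Id\otimes l)&=r(l\otimes\Id)(\Id\otimes c_{B,X})(c_{B,B}\otimes\Id).
\end{align*}
By the first formula, $r$ is a right action of $B$ if and only if $l'$ is a
left action of $B^\op$. By the second, $l$ and $r$ commute if and only if
$$l'(\Id\otimes l)=l(\Id\otimes l')(c_{B,B}\otimes\Id),$$
which is the relation between the two factors of $B\otimes B^\op$. So
$B$-bimodules are the same as left $B\otimes B^\op$-modules. If the module $B$
is tensored on the right with $U\in\cC$, the corresponding right action is
$(m\otimes\Id)(\Id\otimes c_{B,U}^{-1})$. This is the bimodule $\alpha^-(U)$.

\end{document}
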